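\documentclass{article}

\usepackage{mathrsfs}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\def\kk{\mathbb{K}}
\def\PP{\mathbb{P}}
\def\Af{\mathbb{A}}
\def\Hc{\mathscr{H}}
\def\Oc{\mathcal{O}}
\def\Ac{\mathcal{A}}
\def\Bc{\mathcal{B}}
\def\Cc{\mathcal{C}}
\def\Ec{\mathcal{E}}
\def\Gc{\mathcal{G}}
\def\Ic{\mathcal{I}}
\def\Qc{\mathcal{Q}}
\def\Wc{\mathcal{W}}
\def\coker{\operatorname{coker}}
\def\Pf{\operatorname{Pf}}
\def\id{\mathrm{id}}

\title{Implicitization of Parametrized Surfaces with Arbitrary Base Points via Square Linear Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that the affine implicit equation of a surface parametrized in bi-degree $(m,n)$, raised to the degree of the parametrization, is the determinant of a square matrix with fewer than $3mn$ rows whose entries have degree at most one. The base points are arbitrary and there is no extraneous factor. If no curve is contracted, the matrix is obtained by adding rows to a matrix of linear syzygies, and its size is $2mn$ minus the sum of the multiplicities of the base points. In characteristic zero, the method also gives a determinant of size less than $4(D+g)$ for every surface of degree $D$ and sectional genus $g$.
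\end{abstract}

\section{Introduction}

The equation of a rational plane curve is the determinant of a small square matrix with linear entries, which can be read off from the syzygies of a parametrization. Much of the work on the implicitization of surfaces aims at a formula of the same kind. Dixon \cite{Dix09} found one, of size $2mn$, for parametrizations of bi-degree $(m,n)$, but his determinant vanishes identically as soon as there is a base point.

\medskip

Sederberg and Chen \cite{SC95} proposed to overcome base points by filling a square matrix with linear and quadratic syzygies. Their method has been validated under various hypotheses in \cite{CGZ00,BCD03,AHW05,BC21}. In all these papers the base points are local complete intersections, and further conditions are needed for the matrix to be square. Exact determinants are also known for base points that come from the monomial support of the parametrization \cite{Chi01,Khe03}.

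A second line of work keeps the entries linear and gives up square matrices. It started with \cite{BJ03,BC05} and was carried over to $\PP^1\times\PP^1$ by Bus\'e and Dohm \cite{BD07} and by Botbol \cite{Bot11}. The implicit equation is then a gcd of maximal minors, or a quotient of determinants, again provided that the base points are local complete intersections.

\medskip

The latter restriction was recently removed by Chen and Wang \cite{CW26}. Following \cite{ZSCC03}, they use syzygies whose coefficients vanish suitably at the base points. For arbitrary base points they obtain the implicit equation as a gcd of maximal minors, and their matrix is square when certain syzygies are absent. To our knowledge, the only square matrices with linear entries available for \emph{all} parametrizations are those that exist for any polynomial of degree $D$ in three variables. These have size $O(D^{3/2})$ \cite{BDDHP17}, hence $O((mn)^{3/2})$ in our setting, and they require the equation to be known beforehand.

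\medskip

The purpose of this paper is to show that, in affine space, one can have at the same time a square matrix, linear entries, arbitrary base points, and a size comparable to Dixon's.

Here is the precise setting. Let $\kk$ be an infinite perfect field, for instance $\mathbb{Q}$, $\mathbb{R}$ or $\mathbb{C}$. We use coordinates $(x:y:z:w)$ on $\PP^3$ and put $\Af^3=\{w\neq0\}$. Consider a rational map
$$\phi=(f_1:f_2:f_3:f_4):\PP^1\times\PP^1\dashrightarrow\PP^3$$
given by forms of bi-degree $(m,n)$ over $\kk$. We only ask that
\begin{itemize}
\item the closed image of $\phi$ is a surface $\Hc$ other than the plane $w=0$,
\item the $f_i$ have no common factor.
\end{itemize}
Let $F\in\kk[x,y,z]$ be the equation of $\Hc\cap\Af^3$. Let $\mu_1,\ldots,\mu_k$ be the multiplicities of the base points over $\bar\kk$, infinitely near ones included. Thus $\mu_i$ is the multiplicity, at the $i$-th point, of the strict transform of a general curve $\sum c_jf_j=0$. We call a matrix \emph{linear} if its entries are polynomials of degree at most one.

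We prove in Theorem \ref{main} that $F^{\deg(\phi)}$ is the determinant of a linear matrix over $\kk$ of size at most
$$2mn-\sum_i\mu_i+(m-1)(n-1)\ <\ 3mn,$$
and that the term $(m-1)(n-1)$ can be dropped if $\phi$ contracts no curve. No bound in terms of $(m,n)$ alone can be smaller than $2mn$, which is the degree of a general $\Hc$. After homogenization the determinant acquires a power of $w$, as do the classical Sylvester-type formulas. The example in Section \ref{algo} shows that this cannot be avoided.

\medskip

We proceed as follows. In Section \ref{proj} the implicit equation is rewritten as a characteristic polynomial on a vector bundle over $\PP^2$. In Section \ref{border} such characteristic polynomials are turned into determinants of linear matrices, which gives the main result and its analogue for non-rational surfaces. Section \ref{algo} gives the explicit formula in terms of syzygies, followed by an example.

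\section{The projection to the plane}\label{proj}

We work with a smooth, geometrically integral, projective surface $X$ over $\kk$ and a morphism $\psi:X\to\PP^3$ whose image is a surface $\Hc\neq\{w=0\}$, with affine equation $F$. In our problem, $X$ will be the blow-up of the base points. Let $H$ be the pull-back of a plane, and set
$$D:=H^2=\deg(\psi)\deg(\Hc),\qquad g:=1+\tfrac12H\cdot(H+K_X).$$
As $\kk$ is infinite, a linear change of $x,y,z$ ensures that $(0:0:1:0)\notin\Hc$, and \emph{we assume this from now on}. Projecting from this point gives a morphism of degree $D$,
$$\pi:X\longrightarrow\PP^2=\mathrm{Proj}(S),\qquad S:=\kk[x,y,w].$$
Let $L\subset\PP^2$ be the line $w=0$, let $\Af^2$ be its complement, and put $R:=\kk[x,y]$. For a coherent sheaf $\Ec$ on $\PP^2$ we denote by $\Ec^\circ$ the $R$-module of its sections over $\Af^2$. We identify $\Ec(t)^\circ$ with $\Ec^\circ$ by setting $w=1$. The degree of $\Ec$ is its first Chern class.

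Recall that $\Ec$ is \emph{regular} if $H^1(\Ec(-1))=H^2(\Ec(-2))=0$. In this case $H^i(\Ec(t))=0$ for $i>0$ and $t\geq-i$, the sheaf $\Ec$ is globally generated, and $H^0(\Ec(t))=S_t\cdot H^0(\Ec)$ for $t\geq0$ \cite[Lecture 14]{Mum66}. For any sheaf of rank $r$ and degree $b$, Riemann--Roch gives $\chi(\Ec)-\chi(\Ec(-1))=r+b$. For a regular sheaf this reads
\begin{equation}\label{RR}
h^0(\Ec)=r+b+h^0(\Ec(-1)).
\end{equation}

Given a divisor $\Lambda$ on $X$, we define
$$\Wc_0:=\pi_*\Oc_X(\Lambda+H),\qquad \Wc:=\Wc_0^{\vee\vee}.$$
The sheaf $\Wc_0$ is torsion-free of rank $D$, so $\Wc$ is a vector bundle and $\Wc/\Wc_0$ has finite length. Multiplication by the section $z$ of $\Oc_X(H)$ gives a map $\Wc_0\to\Wc_0(1)$, which extends to $\Phi:\Wc\to\Wc(1)$. We also write $\Phi$ for the induced endomorphism of the projective module $\Wc^\circ$.

\begin{proposition}\label{push}
Suppose that $H^1(X,\Lambda)=0$ and $H^2(X,\Lambda-H)=0$. Then:
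\begin{enumerate}
\item[(i)] $\Wc_0$ and $\Wc$ are regular, of degree $\Lambda\cdot H+1-g$;
\item[(ii)] $\det(z-\Phi)=F^{\deg(\psi)}$, up to a non-zero constant;
\item[(iii)] there is an integer $j\geq0$ such that $H^0(\Wc(-j-2))=0$ and
$$jD+h^0(\Wc(-j-1))\leq\max(0,\Lambda\cdot H+1).$$
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Since $H$ is effective, $H^2(\Lambda+tH)=0$ for all $t\geq-1$. The sections $x,y,w$ have no common zero on $X$, so their Koszul complex gives an exact sequence
$$\Oc_X(\Lambda+(t-1)H)^3\to\Oc_X(\Lambda+tH)^3\to\Oc_X(\Lambda+(t+1)H)\to0.$$
For $t\geq0$ the image of the first map has no $H^2$, so $H^1(\Lambda+(t+1)H)$ is a quotient of $H^1(\Lambda+tH)^3$. Hence $H^1(\Lambda+tH)=0$ for all $t\geq0$. Taking $t\gg0$ in the Leray spectral sequence, we get $R^1\pi_*\Oc_X(\Lambda)=0$. The fibers of $\pi$ have dimension at most one, and therefore
$$H^i(\PP^2,\Wc_0(t))=H^i(X,\Lambda+(t+1)H)\quad\text{for all }i,t.$$
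So $\Wc_0$ is regular, and its degree is $\chi(\Lambda)-\chi(\Lambda-H)=\Lambda\cdot H+1-g$. Both properties pass to $\Wc$ because $\Wc/\Wc_0$ has finite length.

(ii) The polynomial $\det(z-\Phi)$ is the characteristic polynomial of the function $z/w$ in the extension $\kk(X)/\kk(x,y)$. It is thus the minimal polynomial of this function raised to the power $[\kk(X):\kk(\Hc)]$. The minimal polynomial is a constant multiple of $F$, because $(0:0:1:0)\notin\Hc$.

(iii) If $H^0(\Wc(-1))=0$, take $j=0$. Otherwise let $j$ be the largest integer with $H^0(\Wc(-j-1))\neq0$. To bound this space we may assume $\kk$ algebraically closed. Let $\ell$ be a general line and $C:=\pi^{-1}(\ell)$. Near $\ell$ the map $\pi$ is finite and $\Wc=\Wc_0$. By the maximality of $j$, restriction to $\ell$ embeds $H^0(\Wc(-j-1))$ in $H^0(\Oc_C(\Lambda-jH))$.

By Bertini's theorem \cite[Th\'eor\`eme 6.3]{Jou83}, $C$ is irreducible. So $C=qC'$ with $C'$ integral and $C'^2\geq1$; in characteristic zero $q=1$. Put $c:=\Lambda\cdot H-jD$. The sheaf $\Oc_C(\Lambda-jH)$ is filtered by line bundles on $C'$ of degrees $c/q-iC'^2$, for $0\leq i<q$. A line bundle of degree $e$ on an integral curve has at most $\max(0,e+1)$ independent sections. It follows that $c\geq0$ and
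$$h^0(\Wc(-j-1))\leq (c/q+1)+(q-1)c/q=c+1,$$
which is the claim.
\end{proof}

\section{The bordered matrix}\label{border}

The module $\Wc^\circ$ is free, so $\det(z-\Phi)$ is the determinant of a $D\times D$ matrix, but we have no useful bound on the degrees of its entries. Instead of a basis, we will use one presentation of the module and one of its dual. When the module is $R$ itself, this is the device of \cite[Section 5]{BDDHP17}.

\begin{lemma}\label{bord}
Let $N$ be a projective $R$-module of rank $r$, with resolutions
$$0\to R^p\xrightarrow{A}R^{r+p}\xrightarrow{\alpha}N\to0,\qquad
0\to R^q\xrightarrow{B}R^{r+q}\xrightarrow{\beta}N^\vee\to0.$$
Let $C$ be an $(r+p)\times(r+q)$ matrix over $R[z]$, and let $\theta$ be its image under $\alpha\otimes\beta$ in $(N\otimes N^\vee)[z]=\mathrm{End}(N[z])$. Then the square matrix
$$M=\begin{pmatrix}C&A\\B^T&0\end{pmatrix}$$
of size $r+p+q$ satisfies $\coker M\simeq\coker\theta$, and $\det M=\det\theta$ up to a non-zero constant.
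\end{lemma}

\begin{proof}
Both resolutions split. Hence $B^T$ is onto, $\beta^\vee$ identifies $N$ with $\ker B^T$, and $\theta=\alpha C\beta^\vee$. Decompose the source of $M$ as $(N\oplus R^q\oplus R^p)[z]$ and its target as $(N\oplus R^p\oplus R^q)[z]$. Then $M$ becomes
$$\begin{pmatrix}\theta&*&0\\ *&*&\id\\0&\id&0\end{pmatrix},$$
and block operations remove the starred entries. So the cokernels agree. Their initial Fitting ideals are generated by $\det M$ and $\det\theta$, and the units of $R[z]$ are constants.
\end{proof}

We need $A$, $B$ and $C$ to be linear and small. To achieve this we modify $\Wc$ and $\Wc^\vee$ along $L$, which has no effect over $\Af^2$.

\subsection{Linear presentations}

We call $\Ec$ a \emph{Steiner sheaf} if it has a resolution
$$0\to\Oc(-1)^b\to\Oc^{r+b}\to\Ec\to0,$$
where $r\geq0$. Such a sheaf is regular, of rank $r$ and degree $b$, and need not be locally free. An extension of two Steiner sheaves is a Steiner sheaf. Indeed, the sections of the quotient lift because the subsheaf has no $H^1$, and extensions between copies of $\Oc(-1)$ split.

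\begin{lemma}\label{pres}
Let $\Ac$ be a torsion-free regular sheaf with $H^0(\Ac(-2))=0$. Then there is an exact sequence
$$0\to R^p\xrightarrow{A}R\otimes H^0(\Ac)\to\Ac^\circ\to0$$
in which $A$ is linear. If $H^0(\Ac(-1))=0$, then $\Ac$ is a Steiner sheaf.
\end{lemma}

\begin{proof}
The $S$-module $\Gamma=\bigoplus_tH^0(\Ac(t))$ has depth at least $2$ and regularity at most $0$, and it vanishes in degrees $\leq-2$. So its minimal resolution has the form
$$0\to S^{u}\oplus S(-1)^{v}\to S(1)^e\oplus S^c\to\Gamma\to0,\qquad e=h^0(\Ac(-1)).$$
If $e=0$, then $u=0$ by minimality and $\Ac$ is a Steiner sheaf.

In general, setting $w=1$ gives a free resolution of $\Ac^\circ$. Let $s_1,\ldots,s_e$ be the generators of degree $-1$. Adjoin generators $s_i',s_i''$ and relations $s_i'-xs_i$, $s_i''-ys_i$; we still have a free resolution of length one. Modulo the new relations, the $v$ relations of degree $1$ can be written with coefficients of degree at most one, and the $u$ relations of degree $0$ with constant coefficients. The $3e+c$ generators now correspond to a basis of $(S(1)^e\oplus S^c)_0$, and the $u$ constant relations to a basis of the kernel of its map onto $H^0(\Ac)$. Using them to eliminate $u$ generators gives the desired sequence.
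\end{proof}

Sections of negative degree are the obstacle to applying this lemma. They can be removed by conditions at finitely many points of $L$, and regularity is kept if we impose exactly as many conditions as needed.

\begin{lemma}\label{cut}
Let $\Ec$ be a regular vector bundle, $j\geq0$ an integer and $\Sigma\subset L$ a finite set. There is a regular subsheaf $\Ac\subset\Ec$ such that $\Ec/\Ac$ is supported on a finite subset of $L\setminus\Sigma$ and is annihilated by $w^j$, and
$$H^0(\Ac(-1))=w^jH^0(\Ec(-j-1)).$$
\end{lemma}

\begin{proof}
For $j=0$ take $\Ac=\Ec$, so assume $j\geq1$. For $i\geq0$, let $E_i$ be the image of $x^{i+1}H^0(\Ec(-i-1))$ in $H^0(L,\Ec|_L)$. Then $E_0\supset E_1\supset\cdots$, and
$$e_i:=\dim E_i=h^0(\Ec(-i-1))-h^0(\Ec(-i-2)).$$
Take a basis $s_1,\ldots,s_{e_0}$ of $E_0$ whose first $e_i$ vectors span $E_i$, for all $i$.

We choose distinct $\kk$-points $P_1,\ldots,P_{e_0}$ of $L\setminus(\Sigma\cup\{x=0\})$, and non-zero linear forms $\lambda_l$ on the fibers $\Ec(P_l)$, such that $\lambda_1,\ldots,\lambda_l$ are independent on $\langle s_1,\ldots,s_l\rangle$ for every $l$. This is done inductively: some non-zero element of this span is killed by $\lambda_1,\ldots,\lambda_{l-1}$, it has only finitely many zeros on $L$, and we take $P_l$ and $\lambda_l$ so that $\lambda_l$ does not kill it.

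Let $n_l$ be the number of indices $i$ with $0\leq i<j$ and $l\leq e_i$. In the chart $x\neq0$, let $Z_l$ be the subscheme of length $n_l$ at $P_l$ on which $y/x$ is constant and $(w/x)^{n_l}=0$. Lift $\lambda_l$ to a surjection $\Ec\to\Oc_{Z_l}$, and define
$$\Qc:=\bigoplus_l\Oc_{Z_l},\qquad\Ac:=\ker(\Ec\to\Qc).$$
Since $n_l\leq j$, the sheaf $\Qc$ is annihilated by $w^j$.

Let $s\in H^0(\Ec(-1))$ be a section not divisible by $w^j$. Write $s=w^is'$ with $i<j$ and $s'|_L\neq0$. Then $x^{i+1}s'$ gives a non-zero element of $E_i$, so $\lambda_l(s'(P_l))\neq0$ for some $l\leq e_i$. For this $l$ we have $n_l>i$, so $s$ has a non-zero image in $\Oc_{Z_l}(-1)$. Therefore the kernel of $H^0(\Ec(-1))\to H^0(\Qc(-1))$ is exactly $w^jH^0(\Ec(-j-1))$. Its codimension is $\sum_{i<j}e_i=\sum_ln_l$, which is the length of $\Qc$. So the map is onto and $H^1(\Ac(-1))=0$. Finally, $H^2(\Ac(-2))=H^2(\Ec(-2))=0$.
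\end{proof}

\subsection{The dual bundle}

The dual of a regular bundle of rank $r$ can be far from regular, and each twist by $\Oc(1)$ adds $r$ to its degree. The key observation is that it suffices to twist a subbundle of rank two, and that a bundle of rank two is a twist of its own dual.

\begin{lemma}\label{dual}
Let $\Wc$ be a regular vector bundle of rank $r\geq2$ and degree $b$, and let $j\geq0$. There exist a Steiner sheaf $\Bc$ of rank $r$ and degree $b+jr$, a map $\iota:\Wc^\vee\to\Bc$ and a finite set $\Sigma\subset L$ such that
\begin{itemize}
\item $\iota$ is an isomorphism over $\Af^2$,
\item outside $\Sigma$, the sheaf $\Bc$ is locally free and $\iota$ is divisible by $w^j$.
\end{itemize}
\end{lemma}

\begin{proof}
We first treat $j=0$, starting with Serre's splitting argument \cite{Ser58}. As $\Wc$ is globally generated, the $(r-2)$-tuples of sections that are dependent at a given point have codimension $3$ in $H^0(\Wc)^{r-2}$. So a general tuple is independent at every point of $\PP^2$, and gives an exact sequence of vector bundles
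\begin{equation}\label{serre}
0\to\Oc^{r-2}\to\Wc\to\Gc\to0.
\end{equation}
This sequence shows that $\Gc$ is regular. It has rank two and degree $b\geq0$, so $\Gc^\vee\simeq\Gc(-b)$. Since $\Gc^\vee$ embeds in a trivial bundle, $H^0(\Gc(-b-1))=0$.

Apply Lemma \ref{cut} to $\Gc$ with exponent $b$. We get a regular subsheaf $\Gc'\subset\Gc$ of degree $b$ with $H^0(\Gc'(-1))=0$, which is a Steiner sheaf by Lemma \ref{pres}. Multiplication by $w^b$ maps $\Gc^\vee\simeq\Gc(-b)$ into $\Gc'$, isomorphically over $\Af^2$. Pushing out the dual of \eqref{serre} along this map gives
$$0\to\Gc'\to\Bc_0\to\Oc^{r-2}\to0$$
and a map $\Wc^\vee\to\Bc_0$ that is an isomorphism over $\Af^2$. The sheaf $\Bc_0$ is a Steiner sheaf of degree $b$, and it is locally free outside a finite subset of $L$.

Now let $j\geq1$. Since $\Bc_0$ is globally generated, there is a map $\sigma:\Oc^r\to\Bc_0$ that is an isomorphism at one point of $L$, hence at all but finitely many. Let $\Ic$ be the ideal sheaf $(x,w)^j$, and let $\Cc$ be the cokernel of $w^j:\Oc\to\Ic(j)$. With respect to the generators $x^j,\ldots,xw^{j-1}$, the sheaf $\Cc$ is presented by a $j\times j$ bidiagonal matrix with entries $w$ and $-x$ and determinant $w^j$. So $\Cc$ is a Steiner sheaf of degree $j$ supported on $L$.

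Let $\Bc$ be the push-out of $\sigma$ and $w^j:\Oc^r\to\Ic(j)^r$. It fits in an exact sequence
$$0\to\Bc_0\to\Bc\to\Cc^r\to0,$$
so it is a Steiner sheaf of degree $b+jr$. Near a point of $L$ where $x\neq0$ and $\sigma$ is an isomorphism, the map $\Bc_0\to\Bc$ is $w^j:\Oc^r\to\Oc(j)^r$. We let $\Sigma$ consist of the other points of $L$, and take for $\iota$ the composition $\Wc^\vee\to\Bc_0\to\Bc$.
\end{proof}

\begin{theorem}\label{lin}
Let $\Wc$ be a regular vector bundle on $\PP^2$ of rank $r\geq2$ and degree $b$, and let $j\geq0$ satisfy $H^0(\Wc(-j-2))=0$. For every map $\Phi:\Wc\to\Wc(1)$ there is a linear matrix $M$ over $\kk[x,y,z]$ of size
$$r+2b+jr+h^0(\Wc(-j-1))$$
with the same determinant and the same cokernel as the endomorphism $z-\Phi$ of $\Wc^\circ[z]$.
\end{theorem}

\begin{proof}
Take $\Bc$, $\iota$ and $\Sigma$ from Lemma \ref{dual}. Then take $\Ac\subset\Wc$ from Lemma \ref{cut}, with the same $j$ and $\Sigma$. If $s\in H^0(\Ac(-2))$, then $xs$ is divisible by $w^j$. As $\Wc$ is locally free, so is $s$, and hence $s\in w^jH^0(\Wc(-j-2))=0$. Thus Lemma \ref{pres} provides a resolution of $N:=\Wc^\circ=\Ac^\circ$ by a linear matrix $A$. By \eqref{RR}, its number of generators is
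$$h^0(\Ac)=r+b+h^0(\Wc(-j-1)).$$
The Steiner resolution of $\Bc$ provides a resolution of $N^\vee\simeq\Bc^\circ$ by a linear matrix $B$ with $q:=b+jr$ columns.

It remains to represent $z-\Phi$ by a linear matrix $C$. Let $t\in\{0,1\}$ and $\tau\in H^0(\Wc\otimes\Wc^\vee(t))$. Since $\Bc$ is locally free near the support of $\Wc/\Ac$, the sequence
$$0\to\Ac\otimes\Bc(t)\to\Wc\otimes\Bc(t)\to(\Wc/\Ac)\otimes\Bc(t)\to0$$
is exact. Near this support $(\id\otimes\iota)(\tau)$ is divisible by $w^j$, so it maps to zero in the last term. It is therefore a section of $\Ac\otimes\Bc(t)$. Next, the resolution of $\Bc$ gives
$$0\to\Ac(t-1)^q\to\Ac(t)^{r+q}\to\Ac\otimes\Bc(t)\to0,$$
which is exact on the left because $\Ac$ is torsion-free. Since $\Ac$ is regular, $H^1(\Ac(t-1))=0$, and our section lifts to
$$H^0(\Ac(t))^{r+q}=\bigl(S_t\cdot H^0(\Ac)\bigr)^{r+q}.$$
Setting $w=1$, we see that $\tau\in N\otimes N^\vee$ is the image of a matrix with entries of degree at most $t$.

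In particular the identity is the image of a constant matrix $C_0$, and $\Phi$ is the image of a linear matrix $C_1$. Apply Lemma \ref{bord} to $C=zC_0-C_1$, and rescale one row. The resulting matrix has size $h^0(\Ac)+q$, as claimed.
\end{proof}

\subsection{The main result}

We return to the parametrization $\phi$. Let $X\to\PP^1\times\PP^1$ be the sequence of blow-ups of its base points, and $\psi:X\to\PP^3$ the resulting morphism. Since $\kk$ is perfect, $X$ is smooth over $\kk$. Over $\bar\kk$, let $E_i$ be the total transform of the $i$-th exceptional curve. Then $H=(m,n)-\sum\mu_iE_i$ and $K_X=(-2,-2)+\sum E_i$. With $\delta:=\sum_i\binom{\mu_i}{2}$, we obtain
\begin{equation}\label{num}
D=2mn-\sum_i\mu_i^2,\qquad g=(m-1)(n-1)-\delta,\qquad D+2\delta=2mn-\sum_i\mu_i.
\end{equation}

\begin{theorem}\label{main}
Let $\phi$ be a parametrization of bi-degree $(m,n)$, with arbitrary base points of multiplicities $\mu_1,\ldots,\mu_k$. There is a square linear matrix $M$ over $\kk[x,y,z]$, of size at most
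$$2mn-\sum_i\mu_i+(m-1)(n-1),$$
such that $\det M=F^{\deg(\phi)}$.

If $\phi$ maps no curve of $\PP^1\times\PP^1$ to a point, then $M$ can be taken of size $2mn-\sum_i\mu_i$. In this case the corank of $M$ at any point $P\in\Af^3(\bar\kk)$ is the length of the fiber over $P$ of the normalized graph of $\phi$.
\end{theorem}

\begin{proof}
If $D=1$, then $\phi$ is birational onto a plane, and a diagonal matrix with entries $F,1,\ldots,1$ will do. Assume $D\geq2$.

Let $\Lambda$ be the pull-back to $X$ of the class $(-1,n-1)$. All cohomology groups of $\Oc(-1,n-1)$ vanish, hence so do those of $\Lambda$. The divisor $K_X+H-\Lambda$ pushes forward to the class $(m-1,-1)$, which is not effective. So $H^2(\Lambda-H)=0$ by Serre duality, and Proposition \ref{push} applies. We have
$$\Lambda\cdot H+1=m(n-1)-n+1=(m-1)(n-1).$$
By \eqref{num}, the bundle $\Wc$ is therefore regular of rank $D$ and degree $\delta$. Apply Theorem \ref{lin} with the integer $j$ of Proposition \ref{push}(iii). We get a linear matrix of size at most $D+2\delta+(m-1)(n-1)$ whose determinant, after rescaling a row, is $F^{\deg(\phi)}$. By \eqref{num} this is the first claim.

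Suppose now that $\phi$ contracts no curve, and let $Y$ be the normalization of the closure of its graph. Each fiber of the graph over $\PP^3$ embeds in $\PP^1\times\PP^1$, so $Y$ is finite over $\PP^3$, and hence over $\PP^2$. The map $\pi$ factors through the birational morphism $X\to Y$, and $\Oc_X(\Lambda+H)$ comes from an invertible sheaf on $Y$. As $Y$ is normal, $\Wc_0$ is the direct image of this invertible sheaf. A normal surface is Cohen--Macaulay, so $\Wc_0$ is locally free. Thus $\Wc=\Wc_0$ and $H^0(\Wc(-1))=H^0(\Lambda)=0$. Theorem \ref{lin} with $j=0$ gives a matrix of size $D+2\delta$. Its cokernel is $\Wc^\circ$, with $z$ acting by $\Phi$. This is the direct image in $\Af^3$ of an invertible sheaf on $Y$, which gives the statement on the corank.
\end{proof}

The parametrization was only used to choose $\Lambda$. Another choice covers surfaces that are not rational.

\begin{theorem}\label{general}
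Suppose that $\kk$ has characteristic zero. Let $F\in\kk[x,y,z]$ be absolutely irreducible of degree $D$, and let $g$ be the geometric genus of a general plane section of the surface $F=0$. Then $F$ is the determinant of a linear matrix over $\kk$ of size at most $4(D+g)-3$.
\end{theorem}

\begin{proof}
We may assume $D\geq2$. Let $X$ be a resolution of the projective closure of the surface. A general plane section pulls back to a smooth irreducible curve, so $D$ and $g$ are the numbers of Section \ref{proj}. The divisor $H$ is nef and big, so $H^i(K_X+tH)=0$ for $i,t>0$ by the Kawamata--Viehweg theorem \cite[Theorem 4.3.1]{Laz04}. Hence Proposition \ref{push} applies to $\Lambda=K_X+2H$, for which $\Lambda\cdot H+1=2g-1+D$. Theorem \ref{lin} then gives a matrix of size at most
$$D+2(g-1+D)+(2g-1+D)=4(D+g)-3.\qedhere$$
\end{proof}

\begin{remark}
A linear matrix of size $s$ has $4s^2$ coefficients, so a general polynomial of degree $D$ requires a size of order $D^{3/2}$. Theorem \ref{general} shows that size $O(D)$ suffices whenever $g=O(D)$, whatever the singularities.
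\end{remark}

\section{Algorithm}\label{algo}

When no curve is contracted, the construction reduces to a closed formula that completes a matrix of linear syzygies to a square matrix. We keep the notation of the proof of Theorem \ref{main} and assume $D\geq2$. For the moment, contracted curves are allowed.

Let $V:=H^0(X,\Lambda+H)$. This is the space of forms of bi-degree $(m-1,2n-1)$ that lie, at each base point, in the integral closure of the ideal $(f_1,\ldots,f_4)$. The bi-degree is the one used in \cite{Dix09,Bot11}, and the idea of restricting the coefficients of the syzygies is that of \cite{ZSCC03,CW26}.

The sheaf $\Wc_0$ is regular and $H^0(\Wc_0(-1))=0$. By Lemma \ref{pres}, the module $\Gamma=\bigoplus_tH^0(\Wc_0(t))$, which has $\Gamma_0=V$, has a resolution
$$0\to S(-1)^\delta\xrightarrow{A}S^{D+\delta}\to\Gamma\to0.$$
Lift $\Phi$ to matrices of linear forms $\Phi_0,\Phi_1$ with $\Phi_0A=A\Phi_1$. The mapping cone of $z-\Phi$ is a resolution of $\Gamma$ over $S':=S[z]$:
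$$0\to S'(-2)^\delta\xrightarrow{M_2}S'(-1)^{D+2\delta}\xrightarrow{M_1}S'^{\,D+\delta}\to\Gamma\to0,$$
$$M_1=\begin{pmatrix}A&z-\Phi_0\end{pmatrix},\qquad M_2=\begin{pmatrix}\Phi_1-z\\A\end{pmatrix}.$$
It is linear, hence minimal, hence unique up to constant changes of bases. So $M_1$ and $M_2$ can be computed directly from $V$, and the whole procedure consists of linear algebra over $\kk$.

\begin{itemize}
\item Find a basis of the solutions $(a_1,\ldots,a_4)\in V^4$ of $\sum a_if_i=0$. The coordinates of the elements $a_1x+a_2y+a_3z+a_4w$ in a basis of $V$ form the columns of $M_1$.

\item Find a basis of the vectors of linear forms killed by $M_1$. They form the columns of $M_2$.

\item Among the constant combinations of the rows of $M_2$ that do not involve $z$, choose $\delta+2$ general ones. They form a $(\delta+2)\times\delta$ matrix $G$. Change the basis of $S'(-1)^{D+2\delta}$ so that
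$$M_2=\begin{pmatrix}M_2'\\G\end{pmatrix},\qquad M_1=\begin{pmatrix}M_1'&M_1''\end{pmatrix},$$
where $M_1''$ has $\delta+2$ columns.

\item Find a constant alternating matrix $J$ of size $\delta+2$ such that
\begin{equation}\label{pf}
\Pf\begin{pmatrix}J&G\\-G^T&0\end{pmatrix}=w^\delta.
\end{equation}
This is a linear system: the left side is $\sum_{i<j}\pm J_{ij}G_{ij}$, where $G_{ij}$ denotes the minor of $G$ omitting rows $i$ and $j$.

\item Set $w=1$ and return
$$M=\begin{pmatrix}M_1'&M_1''J\\0&G^T\end{pmatrix}.$$
\end{itemize}

\begin{proposition}\label{complete}
If \eqref{pf} has a solution, then $M$ is a square linear matrix of size $2mn-\sum\mu_i$, and $\det M$ is a non-zero constant multiple of $F^{\deg(\phi)}$. If $\phi$ contracts no curve, then \eqref{pf} has a unique solution.
\end{proposition}

\begin{proof}
Set $w=1$. Since $M_1M_2=0$, we have
$$\begin{pmatrix}M_1'&M_1''&0\\0&0&\id\end{pmatrix}
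\begin{pmatrix}\id&0&M_2'\\0&J&G\\0&G^T&0\end{pmatrix}
=\begin{pmatrix}M_1'&M_1''J&0\\0&G^T&0\end{pmatrix}.$$
By \eqref{pf}, the second factor is invertible over $R[z]$. Hence $\coker M\simeq\coker M_1=\Wc_0^\circ$. This module agrees with $\Wc^\circ=\coker(z-\Phi)$ outside finitely many points of $\Af^3$. So $\det M$ and $\det(z-\Phi)$ define the same divisor, and Proposition \ref{push}(ii) gives the first claim.

If no curve is contracted, then $\Wc_0$ is a vector bundle. The combinations of rows of $M_2$ that do not involve $z$ are the combinations of rows of $A$. Choosing $\delta+2$ general ones amounts to dividing $\Wc_0$ by $D-2$ general sections. So $G$ presents the bundle $\Gc$ of \eqref{serre}, and has rank $\delta$ at every point of $\PP^2$. Its Eagon--Northcott complex \cite[Section A2.6]{Eis95}
$$0\to\Oc(-2)^{\binom{\delta+1}{2}}\to\Oc(-1)^{\delta(\delta+2)}\to\Oc^{\binom{\delta+2}{2}}\to\Oc(\delta)\to0$$
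is therefore exact. As $\Oc(-1)$ and $\Oc(-2)$ have no cohomology, the minors $G_{ij}$ form a basis of $S_\delta$.
\end{proof}

\subsubsection*{An illustrative example}

Consider the parametrization $(s,t)\mapsto(s:t:s^3+t^2:1)$, of bi-degree $(3,2)$. Its only proper base point is $s=t=\infty$. In the coordinates $u=1/s$, $v=1/t$, the base ideal is $(v^2+u^3,u^3v,u^2v^2)$, which is not a complete intersection. The multiplicities are $2,1,1,1,1,1$, so $D=3$ and $\delta=1$. The space $V$ has basis $1,s,t,s^2$, and
$$M_1=\begin{pmatrix}
0&z&x&y&0\\
x&0&-w&0&y\\
0&-y&0&-w&-x\\
-w&-x&0&0&0
\end{pmatrix},\qquad
M_2=\begin{pmatrix}0\\0\\y\\-x\\w\end{pmatrix}.$$
Here two curves are contracted and $(0:0:1:0)\in\Hc$. Neither matters for the first claim of Proposition \ref{complete}, whose proof uses only \eqref{pf} and the module presented by $M_1$. With $G=(y,-x,w)^T$, equation \eqref{pf} is solved by $J_{12}=-J_{21}=1$, the other entries being zero. We obtain a matrix of size $12-7=5$:
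$$M=\begin{pmatrix}
0&z&-y&x&0\\
x&0&0&-1&0\\
0&-y&1&0&0\\
-1&-x&0&0&0\\
0&0&y&-x&1
\end{pmatrix},\qquad \det M=\pm(z-x^3-y^2).$$
The surface $zw^2=x^3+y^2w$ is the cubic with an $E_6$ singularity. Its homogeneous equation is not the determinant of any $3\times3$ matrix of linear forms \cite{BL98}. So the homogenized determinant in Theorem \ref{main} must in general contain a power of $w$.

For a larger case, take four general forms of bi-degree $(4,4)$ with a triple point at $s=t=0$. The base ideal needs four generators there, so all syzygies vanish at that point, and the matrices of \cite{BD07,Bot11} never have full row rank. No curve is contracted, and $D=23$, $\delta=3$. The space $V$ is spanned by the $26$ monomials $s^it^j$ with $i\leq3$, $j\leq7$ and $i+j\geq3$. The matrix $M_1$ has size $26\times29$, and the algorithm completes it with three rows.

\section{Comments and conclusion}

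Every parametrized surface thus has an exact affine determinantal formula with linear entries, whose size is less than $3/2$ times that of Dixon's matrix. Neither quadratic syzygies nor hypotheses on the base points are needed. When no curve is contracted, each base point lowers the size by its multiplicity.

We end with the limits of these results and the questions they leave open.
\begin{itemize}
\item Our formula is not a proof of the method of moving quadrics of \cite{SC95}. That method asks for a homogeneous determinant without any power of $w$, with rows indexed by linearly independent polynomials. In Section \ref{algo} the last $\delta$ rows come from second syzygies instead.

\item When curves are contracted, the matrix of Theorem \ref{main} is built from the double dual of $\Wc_0$ and is less explicit. We do not know whether the term $(m-1)(n-1)$ is necessary, nor whether size $O(D)$ suffices for every rational surface of degree $D$.

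\item Homogeneous linear determinants correspond to Ulrich sheaves \cite{ES03}; that paper also uses rank two Steiner bundles on $\PP^2$ to write resultants as Pfaffians. Some smooth polarized surfaces carry no Ulrich bundle of any rank \cite{An26}. Theorem \ref{general} still applies to their projections to $\PP^3$, because the plane at infinity is allowed to contribute.

\item Dimension two is used twice: reflexive sheaves on $\PP^2$ are locally free, and the quotient in \eqref{serre} has rank two. Hypersurfaces of higher dimension would need a different argument.
\end{itemize}

\end{document}
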